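\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathit{II}}

\title{A Liouville Theorem for Conformally Flat Hypersurfaces of $\R^4$\\ and the Growth of Their Guichard Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether Cartan's theorem, that conformally flat hypersurfaces are quasi-umbilic, holds for noncompact hypersurfaces of $\R^4$, where it fails locally. We prove that it holds for every properly immersed hypersurface on which the integral of the M\"obius invariant density $(k_3-k_2)(k_3-k_1)(k_2-k_1)$ over balls of radius $R$ is $o(R^2)$. We also prove it for properly immersed hypersurfaces with bounded curvature and volume growth $O(R^{10/3})$, for entire graphs with bounded Hessian, and for closed hypersurfaces of flat $4$-manifolds. No symmetry or topological assumption is made, and the principal curvatures may coincide on an arbitrary set. The proofs rest on a weighted sum of the Gauss equations, written in Guichard coordinates, which is a divergence plus a positive term.
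\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 53C42; 53C18; 53C24.

\section{Introduction}

A hypersurface of dimension $n$ is quasi-umbilic if, at each point, at least $n-1$ of its principal curvatures coincide. E.~Cartan \cite{Cartan} proved that for $n\geq4$ every conformally flat hypersurface of $\R^{n+1}$ has this property. For $n=3$ the statement is false. The points of a conformally flat hypersurface of $\R^4$ at which the principal curvatures $k_1\le k_2\le k_3$ are distinct are called generic.

Much is known about the generic part locally. Lafontaine \cite{Lafontaine} gave examples in the form of cylinders, cones and rotation hypersurfaces over surfaces of constant curvature. Hertrich-Jeromin \cite{HJ} showed that near a generic point there are canonical principal coordinates, which form a Guichard net. Further families were obtained by Suyama \cite{Suyama}, by Hertrich-Jeromin and Suyama \cite{HJS}, and by dos Santos and Tenenblat \cite{ST}. The minimal ones were studied by do Rei Filho and Tojeiro \cite{RT}.

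The global problem is to decide whether a complete hypersurface can have generic points. For $n\ge4$, Cartan's theorem is the starting point for the description of the compact conformally flat hypersurfaces by do Carmo, Dajczer and Mercuri \cite{CDM} and by Pinkall \cite{Pinkall}. Compact conformally flat hypersurfaces of $\R^4$ are the subject of the recent preprint \cite{Compact}. We claim no novelty for that case, and we have not compared our method with the one used there. For noncompact hypersurfaces we know of no published result which excludes generic points without a symmetry assumption or an additional curvature equation. The cylinder over a surface of curvature $-1$ in $\R^3$ is conformally flat and generic. Hence a theorem covering all complete hypersurfaces would contain Hilbert's theorem on the hyperbolic plane.

In this paper, we settle the problem for properly immersed hypersurfaces under a growth condition. Let $M_R$ be the part of the hypersurface inside the ball of radius $R$. We show in Theorem~\ref{liouville} that there are no generic points if
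\[
\liminf_{R\to\infty}\frac1{R^2}\int_{M_R}(k_3-k_2)(k_3-k_1)(k_2-k_1)\,dv=0 .
\]
This integral is M\"obius invariant, and it is the Euclidean volume of the generic part of $M_R$ in Guichard coordinates. The same theorem gives a scale of further criteria. One of them applies to hypersurfaces with bounded principal curvatures and $\operatorname{vol}M_R=O(R^{10/3})$, so it includes Euclidean volume growth. We deduce a Bernstein type theorem for entire graphs (Corollary~\ref{bernstein}). We also show that closed conformally flat hypersurfaces of flat $4$-manifolds are quasi-umbilic, so that there are no periodic examples with generic points (Theorem~\ref{periodic}). We do not know whether the growth condition can be removed, and we do not treat complete hypersurfaces which are not proper.

All these results follow from one integral inequality with an absolute constant (Theorem~\ref{main}). To prove it, we multiply the three Gauss equations by suitable weights and integrate over the generic part. Integrating a form built from the principal frame, with a cutoff near the points where the frame degenerates, is an idea found in the work of de Almeida and Brito \cite{AB}. The passage from a local inequality to a Liouville theorem is the usual test function method \cite{MP}. The new ingredient is the choice of the weights. They contain a term which is linear in the angle of the Guichard net, and they depend on the ratio of $k_2$ to $\sqrt{(k_3-k_2)(k_2-k_1)}$.

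In Section~\ref{s2}, we collect the equations satisfied by a conformally flat hypersurface in Guichard coordinates.

In Section~\ref{s3}, we obtain the divergence identity and state its positivity. The verification of the positivity is elementary and is left to Appendix~\ref{app}.

In Section~\ref{s4}, we prove the integral inequality, and in Section~\ref{s5} we apply it to proper and to periodic hypersurfaces.

\section{Conformally flat hypersurfaces and Guichard coordinates}\label{s2}

Let $M^3$ be a manifold without boundary and let $f:M^3\to N^4$ be a smooth immersion in a flat Riemannian manifold. We assume throughout that the induced metric is locally conformally flat. Let $dv$ be its volume element and let $k_1\le k_2\le k_3$ be the principal curvatures for a local unit normal $n$. We put
\[
a=k_2-k_1,\qquad b=k_3-k_2,\qquad \sigma=a+b,\qquad t=\sqrt{ab}.
\]
Reversing $n$ interchanges $a$ and $b$ and changes the sign of $k_2$. Hence $\sigma$, $t$ and $k_2^2$ are continuous functions on all of $M$.

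\begin{definition}
The \emph{generic part} of $M$ is the open set $U=\{t>0\}$. The hypersurface is \emph{quasi-umbilic} if $U=\emptyset$. The \emph{Guichard volume} is the measure
\[
d\mu=t^2\sigma\,dv=(k_3-k_2)(k_3-k_1)(k_2-k_1)\,dv .
\]
\end{definition}

A conformal change $e^{2w}$ of the ambient metric multiplies the differences $k_i-k_j$ by $e^{-w}$, so $\mu$ is conformally invariant. On $U$, let $e_1,e_2,e_3$ be a local orthonormal principal frame with dual frame $\omega_1,\omega_2,\omega_3$. We need the following result of Hertrich-Jeromin \cite{HJ}, in the form recalled in \cite[Section~2]{ST}.

\begin{theorem}[\cite{HJ}]\label{closed}
On the generic part of a conformally flat hypersurface, the $1$-forms $\sqrt{a\sigma}\,\omega_1$, $\sqrt{ab}\,\omega_2$ and $\sqrt{b\sigma}\,\omega_3$ are closed.
\end{theorem}

Local primitives $x_1,x_2,x_3$ of these forms are called \emph{Guichard coordinates}. For a given normal, they are unique up to signs and additive constants, and $d\mu=dx_1dx_2dx_3$. We write $\partial_i=\partial/\partial x_i$ and $w_{,i}=\partial_iw$. Define $u$, $z$ and $\varphi\in(0,\pi/2)$ by
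\[
t=e^{-u},\qquad k_2=tz,\qquad a=t\tan\varphi,\qquad b=t\cot\varphi .
\]
We will use the abbreviations
\[
C=\cos\varphi,\qquad S=\sin\varphi,\qquad \psi=2\varphi-\frac\pi2,\qquad c=\cos\psi=2SC=\frac{2t}{\sigma},\qquad s=\sin\psi=S^2-C^2 .
\]
The induced metric is $\sum l_i^2dx_i^2$, where
\begin{equation}\label{lame}
l_1=C/t,\qquad l_2=1/t,\qquad l_3=S/t .
\end{equation}
In particular $l_1^2+l_3^2=l_2^2$, and $|w_{,i}|\le|\nabla w|/t$ for every function $w$. The rotation coefficients $h_{ij}=l_{j,i}/l_i$ are
\begin{equation}\label{h}
\begin{aligned}
h_{12}&=u_{,1}/C, & h_{21}&=Cu_{,2}-S\varphi_{,2}, & h_{13}&=\varphi_{,1}+Sh_{12},\\
h_{32}&=u_{,3}/S, & h_{23}&=Su_{,2}+C\varphi_{,2}, & h_{31}&=-\varphi_{,3}+Ch_{32}.
\end{aligned}
\end{equation}
For distinct $i,j,m$, the Gauss and Codazzi equations give
\begin{gather}
h_{ij,i}+h_{ji,j}+h_{mi}h_{mj}+k_ik_jl_il_j=0, \label{gauss}\\
k_{j,i}=(k_i-k_j)\,l_{j,i}/l_j. \label{codazzi}
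\end{gather}
We also note that
\begin{equation}\label{kl}
k_1l_1=Cz-S,\qquad k_2l_2=z,\qquad k_3l_3=Sz+C .
\end{equation}

\begin{lemma}\label{basic}
In Guichard coordinates on $M$ and Euclidean coordinates on $N$, we have
\begin{gather}
k_{2,1}=-tSh_{12},\qquad k_{2,2}=t\varphi_{,2},\qquad k_{2,3}=tCh_{32}=b\,u_{,3}, \label{dk}\\
t\,(f_{,11}-f_{,33})=h_{12}e_1+(su_{,2}+c\varphi_{,2})e_2-h_{32}e_3-(sz+c)\,n. \label{wave}
\end{gather}
\end{lemma}

\begin{proof}
The first and third equations in \eqref{dk} are instances of \eqref{codazzi}. For the second one, \eqref{codazzi} gives $k_{1,2}=a(u_{,2}-\varphi_{,2}\tan\varphi)$, while $a_{,2}=a(-u_{,2}+\varphi_{,2}/(SC))$. The sum is $k_{2,2}=a\varphi_{,2}\cot\varphi=t\varphi_{,2}$.

Since $f_{,i}=l_ie_i$, we have
\[
f_{,11}=l_{1,1}e_1+l_1(-h_{21}e_2-h_{31}e_3+k_1l_1n),\qquad
f_{,33}=l_{3,3}e_3+l_3(-h_{13}e_1-h_{23}e_2+k_3l_3n).
\]
Differentiating $l_1^2+l_3^2=l_2^2$ gives $l_{1,1}=l_2h_{12}-l_3h_{13}$ and $l_{3,3}=l_2h_{32}-l_1h_{31}$. Therefore $h_{13}$ and $h_{31}$ cancel in $f_{,11}-f_{,33}$, and \eqref{wave} follows from \eqref{lame}, \eqref{h} and \eqref{kl}.
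\end{proof}

\section{A divergence identity for the Gauss equations}\label{s3}

\subsection{The weights}

Let $\alpha$ be the odd function and $\beta$ the even function given, for $z\ge0$, by
\begin{equation}\label{ab}
\alpha(z)=\begin{cases}\frac45\big(z-\frac{z^2}{2}\big),& z\le1,\\[2pt] \frac25,& z\ge1,\end{cases}
\qquad
\beta(z)=\begin{cases}1+\frac45z,& z\le1,\\[2pt] \frac95,& z\ge1.\end{cases}
\end{equation}
They are Lipschitz, and $|\alpha|\le\frac25$, $1\le\beta\le\frac95$. From now on they are evaluated at $z=k_2/t$. We consider the weights
\[
P=t^2\big[(\alpha-\psi)C+\beta S\big],\qquad Q=t^2\big[\beta C-(\alpha-\psi)S\big],
\]
and the vector field $X=\sum X^i\partial_i$ with components
\[
X^1=Ph_{12}-t^2h_{13},\qquad X^2=Ph_{21}+Qh_{23},\qquad X^3=Qh_{32}-t^2h_{31}.
\]
Changing the sign of $x_i$ changes the signs of $\partial_i$ and of $h_{ij}$. Reversing the normal interchanges the indices $1$ and $3$, changes the signs of $z$ and $\psi$, and so interchanges $P$ and $Q$. Hence $X$ is a well defined locally Lipschitz vector field on $U$. By \eqref{h},
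\begin{equation}\label{X}
\begin{aligned}
X^1&=t^2\big[(\alpha-\psi+(\beta-1)\tan\varphi)\,u_{,1}-\varphi_{,1}\big],\\
X^2&=t^2\big[(s(\psi-\alpha)+c\beta)\,u_{,2}+(c(\psi-\alpha)-s\beta)\,\varphi_{,2}\big],\\
X^3&=t^2\big[(\psi-\alpha+(\beta-1)\cot\varphi)\,u_{,3}+\varphi_{,3}\big].
\end{aligned}
\end{equation}
All divergences are taken with respect to $\mu$, so that $\dv X=\sum X^i_{,i}$.

\subsection{The identity and its sign}

We introduce the following quadratic forms in two variables $(\xi,\eta)$:
\begin{equation}\label{NE}
\begin{aligned}
H&=2\xi^2+\eta^2,\qquad W=\xi\eta,\\
N_z&=\big(2\beta-z\beta'-\tfrac12\big)\xi^2+(z\alpha'-\alpha-\beta')\,\xi\eta+\big(\alpha'+\beta-\tfrac32\big)\eta^2,\\
E_z&=(z\alpha'-2\alpha)\,\xi^2-(\beta+1-\alpha'-z\beta')\,\xi\eta+(\beta'-\alpha)\,\eta^2 .
\end{aligned}
\end{equation}
At $z=0$ and $z=\pm1$, the symbol $\beta'$ denotes either one-sided derivative. We set
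\begin{align}
q(\xi,\eta)&=\psi\,(sH+cW)+cN_z+sE_z, \label{q}\\
T&=z^2\big[s(\psi-\alpha)+c(\beta-\tfrac12)\big]+z\big[c(\psi-\alpha)-s(\beta-1)\big]+\tfrac c2 . \label{T}
\end{align}

\begin{proposition}\label{identity}
Almost everywhere on $U$,
\[
\dv X=-t^2\big[q(C,-S)\,h_{12}^2+q(u_{,2},\varphi_{,2})+q(S,C)\,h_{32}^2+T\big].
\]
\end{proposition}

\begin{proof}
We have $dz=0$ almost everywhere on the set where $z\in\{0,\pm1\}$. Hence the chain rule for $\alpha(z)$ and $\beta(z)$ holds almost everywhere, with either choice of $\beta'$.

Multiply equation \eqref{gauss} for the pairs $(1,2)$, $(2,3)$, $(1,3)$ by $P$, $Q$, $-t^2$, respectively, and add. We get $-\dv X=I_0+I_1+I_2+I_3$, where
\begin{align*}
I_0&=Pk_1k_2l_1l_2+Qk_2k_3l_2l_3-t^2k_1k_3l_1l_3,\\
I_1&=-h_{12}P_{,1}+h_{13}(t^2)_{,1}+Qh_{12}h_{13},\\
I_2&=-h_{21}P_{,2}-h_{23}Q_{,2}-t^2h_{21}h_{23},\\
I_3&=-h_{32}Q_{,3}+h_{31}(t^2)_{,3}+Ph_{31}h_{32}.
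\end{align*}
Substituting \eqref{kl} gives $I_0=t^2T$.

Regard $P$ and $Q$ as functions of $(u,k_2,\varphi)$, and let
\[
\delta_{\xi,\eta}=\xi\,\partial_u+\eta\,(t\,\partial_{k_2}+\partial_\varphi).
\]
By \eqref{h} and \eqref{dk}, the coordinate derivatives act on such functions as
\[
\partial_1=h_{12}\,\delta_{C,-S}+h_{13}\,\partial_\varphi,\qquad
\partial_2=\delta_{u_{,2},\varphi_{,2}},\qquad
\partial_3=h_{32}\,\delta_{S,C}-h_{31}\,\partial_\varphi .
\]
Because of the term $\psi$ in the weights, we have
\[
\partial_\varphi P=Q-2t^2C,\qquad \partial_\varphi Q=-P+2t^2S .
\]
Moreover $(t^2)_{,1}=-2t^2Ch_{12}$ and $(t^2)_{,3}=-2t^2Sh_{32}$. It follows that $h_{13}$ cancels in $I_1$ and $h_{31}$ cancels in $I_3$, and
\[
I_1=-h_{12}^2\,\delta_{C,-S}P,\qquad I_3=-h_{32}^2\,\delta_{S,C}Q .
\]
Consider the quadratic form
\[
\tilde q(\xi,\eta)=-(C\xi-S\eta)\,\delta_{\xi,\eta}P-(S\xi+C\eta)\,\delta_{\xi,\eta}Q-t^2(C\xi-S\eta)(S\xi+C\eta).
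\]
Then $I_1=\tilde q(C,-S)h_{12}^2$, $I_2=\tilde q(u_{,2},\varphi_{,2})$ and $I_3=\tilde q(S,C)h_{32}^2$.

It remains to show that $\tilde q=t^2q$. For $\delta=\delta_{\xi,\eta}$ we have $\delta t=-t\xi$, $\delta z=z\xi+\eta$ and $\delta\psi=2\eta$. Hence $\delta P=t^2(p_1C+p_2S)$ and $\delta Q=t^2(p_2C-p_1S)$, where
\[
p_1=(2\psi+z\alpha'-2\alpha)\xi+(\alpha'+\beta-2)\eta,\qquad
p_2=(z\beta'-2\beta)\xi+(\beta'-\alpha+\psi)\eta .
\]
Therefore
\[
t^{-2}\tilde q=p_1(s\xi+c\eta)-p_2(c\xi-s\eta)-\tfrac c2(\xi^2-\eta^2)+s\xi\eta ,
\]
and expanding the right hand side gives \eqref{q}.
\end{proof}

The functions \eqref{ab} were chosen so that the next lemma holds. It concerns only the explicit expressions \eqref{q} and \eqref{T}, and it is proved in Appendix~\ref{app}.

\begin{lemma}\label{positive}
There is an absolute constant $\varepsilon>0$ such that, for all $z\in\R$ and $|\psi|\le\pi/2$,
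\[
q(\xi,\eta)\ge\varepsilon(\xi^2+\eta^2)\qquad\text{and}\qquad T\ge\varepsilon(z^2+c).
\]
\end{lemma}

Define the function $\mathcal E>0$ on $U$ by
\[
\mathcal E^2=h_{12}^2+h_{32}^2+u_{,2}^2+\varphi_{,2}^2+z^2+c .
\]
Proposition~\ref{identity} and Lemma~\ref{positive} give
\begin{equation}\label{sign}
\dv X\le-\varepsilon\,t^2\mathcal E^2 .
\end{equation}

\section{The integral inequality}\label{s4}

In this section we integrate \eqref{sign} against a test function. There are two difficulties. The derivatives $\varphi_{,1}$ and $\varphi_{,3}$ appear in $X$ but not in $\mathcal E$. Moreover, $X$ is defined only on $U$, whose boundary can be an arbitrary closed set.

The letter $\Lambda$ denotes absolute constants, and $\bar\nabla$ is the connection of $N$. We fix a function $\zeta\ge0$ of class $C^2$ on $N$ such that $\zeta\circ f$ has compact support, and we write $\zeta$ also for $\zeta\circ f$. We put
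\[
[\zeta]=\frac{|\bar\nabla\zeta|^2}{\zeta}+|\bar\nabla^2\zeta| ,
\]
where the quotient is understood to be zero at the zeros of $\zeta$. Consider the vector field
\[
Z=\zeta X+\tfrac12t^2\psi\,\big(\zeta_{,1}\partial_1-\zeta_{,3}\partial_3\big).
\]
Like $X$, it is well defined and locally Lipschitz on $U$. We begin with two lemmas, one for each difficulty.

\begin{lemma}\label{divZ}
Almost everywhere on $U$, we have $\dv Z\le-\frac\varepsilon2\,\zeta\,t^2\mathcal E^2+\Lambda[\zeta]$.
\end{lemma}

\begin{proof}
Since $\psi_{,i}=2\varphi_{,i}$ and $(t^2)_{,i}=-2t^2u_{,i}$,
\begin{align*}
\dv Z={}&\zeta\dv X+\big(X^1+t^2\varphi_{,1}-t^2\psi u_{,1}\big)\zeta_{,1}+X^2\zeta_{,2}\\
&+\big(X^3-t^2\varphi_{,3}+t^2\psi u_{,3}\big)\zeta_{,3}+\tfrac12t^2\psi\,(\zeta_{,11}-\zeta_{,33}).
\end{align*}
By \eqref{X}, the derivatives $\varphi_{,1}$ and $\varphi_{,3}$ cancel. As $u_{,1}=Ch_{12}$ and $u_{,3}=Sh_{32}$, the coefficient of each $\zeta_{,i}$ is bounded by $\Lambda t^2\mathcal E$. Also $|\zeta_{,i}|\le|\bar\nabla\zeta|/t$. For the last term, we write
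\[
\zeta_{,11}-\zeta_{,33}=\bar\nabla^2\zeta(f_{,1},f_{,1})-\bar\nabla^2\zeta(f_{,3},f_{,3})+\langle\bar\nabla\zeta,f_{,11}-f_{,33}\rangle .
\]
By \eqref{lame}, \eqref{wave} and $c\le\sqrt c$, we get $t^2|\zeta_{,11}-\zeta_{,33}|\le|\bar\nabla^2\zeta|+\Lambda t\mathcal E|\bar\nabla\zeta|$. Together with \eqref{sign}, this gives
\[
\dv Z\le-\varepsilon\zeta t^2\mathcal E^2+\Lambda t\mathcal E|\bar\nabla\zeta|+\Lambda|\bar\nabla^2\zeta| .
\]
The lemma follows from Young's inequality, since $\bar\nabla\zeta=0$ wherever $\zeta=0$.
\end{proof}

\begin{lemma}\label{flux}
The function $t^2\sigma\,Z(u)$ is bounded from below on $U$.
\end{lemma}

\begin{proof}
The function vanishes outside the compact set $K=\operatorname{supp}(\zeta\circ f)$. The gradient of a simple principal curvature is bounded by the covariant derivative of the second fundamental form. Hence there is a constant $L$ which bounds $|\nabla a|$, $|\nabla b|$ and $|\nabla k_2|$ on $U\cap K$. The function $\sigma$ is also bounded there. From
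\[
du=-\frac{b\,da+a\,db}{2t^2},\qquad d\varphi=\frac{b\,da-a\,db}{2t\sigma},
\]
we obtain
\begin{equation}\label{grad}
|\nabla u|\le\frac{L\sigma}{2t^2},\qquad|\nabla\varphi|\le\frac L{2t}.
\end{equation}
The second summand of $Z$ contributes at most $\Lambda t^2\sigma|\nabla\zeta||\nabla u|$ in absolute value, and this is bounded by \eqref{grad}. So it is enough to bound $t^2\sigma X(u)$ from below.

Fix a point and choose the normal so that $a\le b$ there, that is, $\psi\le0$. By \eqref{grad} and \eqref{dk},
\begin{equation}\label{bounds}
t^4\varphi_{,i}^2\le t^2|\nabla\varphi|^2\le L^2,\qquad
t^4u_{,3}^2=\frac{t^4k_{2,3}^2}{b^2}\le\frac{t^2L^2}{b^2}\le L^2 .
\end{equation}
In the expression $X(u)=\sum X^iu_{,i}$ given by \eqref{X}, the terms with $\tan\varphi$ and $\cot\varphi$ are nonnegative and may be discarded. All the other coefficients are bounded. We consider two cases.

$a)$ If $\psi\le-1$, then $\alpha-\psi\ge\frac35$ and $s(\psi-\alpha)\ge\frac35\sin1>\frac12$. The terms in $u_{,1}^2$ and $u_{,2}^2$ therefore absorb the products $u_{,1}\varphi_{,1}$ and $u_{,2}\varphi_{,2}$. This gives $X(u)\ge-\Lambda t^2\big(u_{,3}^2+\sum\varphi_{,i}^2\big)$, and \eqref{bounds} applies.

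$b)$ If $-1\le\psi\le0$, we use $X(u)\ge-\Lambda t^2\sum\big(u_{,i}^2+\varphi_{,i}^2\big)$. By \eqref{grad},
\[
t^4u_{,i}^2\le t^2|\nabla u|^2\le L^2/c^2\le L^2/\cos^21 .
\]

In both cases $t^2\sigma X(u)\ge-\Lambda L^2\sigma$.
\end{proof}

We can now prove the main inequality. It involves the following positive function on $U$:
\[
F=k_2^2+\frac{t^3}{\sigma},\qquad\text{so that}\qquad F\,d\mu=\big(k_2^2\,t^2\sigma+t^5\big)\,dv .
\]

\begin{theorem}\label{main}
There is an absolute constant $\Lambda$ with the following property. Let $f:M^3\to N^4$ be a conformally flat hypersurface of a flat manifold. Let $\zeta\ge0$ be a $C^2$ function on $N$ such that $\zeta\circ f$ has compact support. Then
\[
\int_U\zeta\,F\,d\mu\le\Lambda\int_U[\zeta]\,d\mu .
\]
\end{theorem}

\begin{proof}
For $j\in\mathbb N$, let $\chi_j=\min\{1,\max\{0,j+1-u\}\}$. Since $t$ is continuous on $M$, the set $K\cap\{t\ge e^{-j-1}\}$ is a compact subset of $U$. Hence $\chi_jZ$ is a Lipschitz vector field with compact support in $U$. The divergence theorem and Lemma~\ref{flux} give
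\[
\int_U\chi_j\dv Z\,d\mu=\int_{\{j<u<j+1\}}t^2\sigma\,Z(u)\,dv\ \ge\ -B\operatorname{vol}\big(K\cap\{j<u<j+1\}\big),
\]
where $B$ does not depend on $j$. The sets on the right are disjoint subsets of $K$, so their volumes tend to zero. By Lemma~\ref{divZ} and monotone convergence,
\[
\frac\varepsilon2\int_U\zeta\,t^2\mathcal E^2\,d\mu\le\Lambda\int_U[\zeta]\,d\mu .
\]
Finally, $t^2\mathcal E^2\ge t^2(z^2+c)=k_2^2+2t^3/\sigma\ge F$.
\end{proof}

\section{Proper and periodic conformally flat hypersurfaces}\label{s5}

\subsection{Properly immersed hypersurfaces}

For a proper immersion $f:M^3\to\R^4$, we write
\[
M_R=\{|f|\le R\},\qquad A_R=U\cap\{R/2\le|f|\le R\}.
\]

\begin{theorem}\label{liouville}
Let $f:M^3\to\R^4$ be a properly immersed conformally flat hypersurface. Suppose that one of the following holds:
\begin{enumerate}
\item[$a)$] $\displaystyle\liminf_{R\to\infty}R^{-2}\mu(A_R)=0$;
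\item[$b)$] $\displaystyle\liminf_{R\to\infty}R^{-p}\int_{A_R}F^{1-p/2}\,d\mu<\infty$ for some $p>2$.
\end{enumerate}
Then $f$ is quasi-umbilic.
\end{theorem}

\begin{proof}
Choose a smooth function $\rho:\R^4\to[0,1]$ which equals $1$ for $|x|\le R/2$ and vanishes for $|x|\ge R$, with $|\bar\nabla\rho|\le\Lambda/R$ and $|\bar\nabla^2\rho|\le\Lambda/R^2$. For $p\ge2$, the function $\zeta=\rho^p$ is $C^2$, and $\zeta\circ f$ has compact support because $f$ is proper. Theorem~\ref{main} gives
\begin{equation}\label{J}
J(R):=\int_U\rho^pF\,d\mu\le\frac{\Lambda_p}{R^2}\int_{A_R}\rho^{p-2}\,d\mu ,
\end{equation}
where $\Lambda_p$ depends only on $p$. The number $J(R)$ is finite, since $F\,d\mu$ has a continuous density on $M$.

In case $a)$, take $p=2$. Then $J(R)\to0$ along a sequence $R\to\infty$.

In case $b)$, H\"older's inequality applied to \eqref{J} gives
\begin{equation}\label{holder}
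J(R)\le\Lambda_p\Big(\int_{A_R}\rho^pF\,d\mu\Big)^{1-2/p}\Big(R^{-p}\int_{A_R}F^{1-p/2}\,d\mu\Big)^{2/p}.
\end{equation}
Let $R\to\infty$ along a sequence on which the last factor is bounded. The first integral is at most $J(R)$, so $J(R)$ is bounded, and hence $\int_UF\,d\mu<\infty$. Then the first integral in \eqref{holder} tends to zero, and so does $J(R)$.

In both cases $\int_UF\,d\mu=0$. Since $F\,d\mu\ge t^5dv$, the open set $U$ is empty.
\end{proof}

We now give conditions in terms of the traceless second fundamental form $\II^\circ$.

\begin{corollary}\label{criteria}
A properly immersed conformally flat hypersurface of $\R^4$ is quasi-umbilic in each of the following cases:
\begin{enumerate}
\item[$1)$] $\int_{M_R}|\II^\circ|^3dv=o(R^2)$;
\item[$2)$] $\int_{M_R}|\II^\circ|^{5/3}dv=O(R^{10/3})$, which holds if the principal curvatures are bounded and $\operatorname{vol}M_R=O(R^{10/3})$;
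\item[$3)$] $\int_{M_R}|\II^\circ|^3dv$ grows at most polynomially, and there are $\delta>0$ and $0\le\gamma<1$ such that $|k_2|\ge\delta|f|^{-\gamma}$ at the generic points outside a compact set.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\sigma\le\sqrt2\,|\II^\circ|$ and $t\le\sigma/2$, so $d\mu\le|\II^\circ|^3dv$. Hence 1) implies condition $a)$ of Theorem~\ref{liouville}.

Since $F\ge t^3/\sigma$, we have $F^{-2/3}d\mu\le\sigma^{5/3}dv$ on $U$. Hence 2) implies condition $b)$ with $p=10/3$.

In case 3), if $\mu(M_R)=O(R^d)$, then $\int_{A_R}F^{1-p/2}d\mu=O(R^{\gamma(p-2)+d})$. Hence $b)$ holds for large $p$.
\end{proof}

\begin{corollary}\label{bernstein}
Let $w:\R^3\to\R$ be a smooth function whose graph is conformally flat. If the Hessian of $w$ is bounded, or more generally if $|D^2w(y)|=O(|y|^{1/5})$, then the graph is quasi-umbilic.
\end{corollary}

\begin{proof}
Let $\nu=\sqrt{1+|Dw|^2}$. Then $|\II^\circ|\le|D^2w|/\nu$ and $dv=\nu\,dy$. Therefore
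\[
\int_{M_R}|\II^\circ|^{5/3}dv\le\int_{|y|\le R}|D^2w|^{5/3}dy=O(R^{10/3}),
\]
and Corollary~\ref{criteria} applies.
\end{proof}

Since the Guichard volume is conformally invariant, stereographic projection turns Theorem~\ref{liouville} into a statement about one isolated singularity.

\begin{corollary}\label{puncture}
Let $M^3$ be a conformally flat hypersurface of $\mathbb S^4$ which is properly immersed in the complement of one point. If its Guichard volume is finite, in particular if $\int_M|\II^\circ|^3dv<\infty$, then it is quasi-umbilic.
\end{corollary}

\subsection{Periodic hypersurfaces}

\begin{theorem}\label{periodic}
Every closed conformally flat hypersurface immersed in a flat Riemannian $4$-manifold is quasi-umbilic. In particular, a conformally flat hypersurface of $\R^4$ which is periodic under a discrete group of translations, with compact quotient, has no generic points.
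\end{theorem}

\begin{proof}
Take $\zeta=1$ in Theorem~\ref{main}. Then $\int_Ut^5dv=0$, so $U$ is empty. For the second statement, take $N$ to be the quotient of $\R^4$ by the group.
\end{proof}

\begin{remark}
The cone over the Clifford torus shows that the global hypotheses are needed. It is conformally flat, with principal curvatures $-1/r$, $0$, $1/r$, where $r=|f|$. It is properly embedded in $\R^4\setminus\{0\}$, and $\mu(A_R)$ does not depend on $R$. Hence Theorem~\ref{liouville} becomes false if a single point is removed from $\R^4$. The quotient of the cone by a dilation is a closed generic hypersurface of the conformally flat manifold $\mathbb S^3\times\mathbb S^1$. So in Theorem~\ref{periodic} it is not enough for the ambient manifold to be conformally flat.
\end{remark}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma~\ref{positive}]
The expressions $q$ and $T$ are unchanged when $z$, $\psi$ and $\eta$ all change sign. So we may assume that $z\ge0$ and, at $z=0$, that $\beta'$ is the right derivative.

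We start with some elementary inequalities. For $0\le\psi\le\pi/2$, put $\tau=\tan(\psi/2)\in[0,1]$ and $w=1-c$. We claim that
\begin{equation}\label{elem}
\psi s-\tfrac32w\ge\tfrac12cw,\qquad 0\le w-s+\psi c\le cw .
\end{equation}
The function $\psi-\tau-s/2$ vanishes at $0$ and has derivative $\frac12(1-\tau^2-c)\ge0$. Multiplying $\psi\ge\tau+s/2$ by $s$, and using $s\tau=w$ and $s^2=w(1+c)$, we get the first inequality. For the second one, $s\le\psi\le2\tau$ and $s=\tau(1+c)$ give
\[
w(1-s)\le w-s+\psi c\le w(1-\tau),
\]
and $1-\tau\le c$.

\medskip\noindent
\emph{The form $q$.} Suppose first that $\psi\ge0$. Since $|W|\le H/2$, it follows from \eqref{elem} that
\[
\psi(sH+cW)\ge sW+w\big(\tfrac32H-W\big).
\]
Multiplying \eqref{q} by $1+\tau^2$, we obtain
\begin{equation}\label{bern}
(1+\tau^2)\,q\ge(1-\tau)^2M_0+2\tau(1-\tau)M_1+\tau^2M_2,
\end{equation}
where
\[
M_0=N_z,\qquad M_1=N_z\pm(E_z+W),\qquad M_2=3H\pm2E_z ,
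\]
with the upper signs. If $\psi\le0$, the same argument applied to $|\psi|$, $-W$ and $-E_z$ gives \eqref{bern} with the lower signs and $\tau=\tan(|\psi|/2)$.

We denote the form $x\xi^2+y\xi\eta+y'\eta^2$ by $(x,y,y')$. For $0\le z\le1$, equations \eqref{ab} and \eqref{NE} give
\[
10N_z=(15+8z,\,-8-4z^2,\,3),\qquad 10E_z=(-8z,\,-12-8z,\,8-8z+4z^2).
\]
Thus $(10N_z,10E_z)$ is the convex combination, with coefficients $(1-z)^2$, $2z(1-z)$ and $z^2$, of the three pairs
\begin{align*}
\mathrm{I}&:\ (15,-8,3),\ (0,-12,8); &
\mathrm{II}&:\ (19,-8,3),\ (-4,-16,4); &
\mathrm{III}&:\ (23,-12,3),\ (-8,-20,4).
\end{align*}
For $z\ge1$ it is the constant pair
\[
\mathrm{IV}:\ (31,-4,3),\ (-8,-28,-4).
\]
The right hand side of \eqref{bern} is affine in $(N_z,E_z)$. By compactness, it is therefore enough to show that it is positive for these four pairs, both signs, all $\tau\in[0,1]$ and all $(\xi,\eta)\ne0$. This holds as soon as
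\begin{equation}\label{crit}
M_0>0,\qquad M_2>0,\qquad M_1>-\sqrt{M_0M_2}.
\end{equation}
The eight cases are the following.
\[
\begin{array}{l|c|c|c}
 &10M_0&10M_1&10M_2\\\hline
\mathrm{I}+&(15,-8,3)&(15,-10,11)&(60,-24,46)\\
\mathrm{I}-&(15,-8,3)&(15,-6,-5)&(60,24,14)\\
\mathrm{II}+&(19,-8,3)&(15,-14,7)&(52,-32,38)\\
\mathrm{II}-&(19,-8,3)&(23,-2,-1)&(68,32,22)\\
\mathrm{III}+&(23,-12,3)&(15,-22,7)&(44,-40,38)\\
\mathrm{III}-&(23,-12,3)&(31,-2,-1)&(76,40,22)\\
\mathrm{IV}+&(31,-4,3)&(23,-22,-1)&(44,-56,22)\\
\mathrm{IV}-&(31,-4,3)&(39,14,7)&(76,56,38)
\end{array}
\]
A form $(x,y,y')$ with $x>0$ is positive definite when $y^2<4xy'$. This test shows that $M_0$ and $M_2$ are positive definite in every row. It also shows that $M_0+M_1$ and $M_2+M_1$ are positive definite in every row except $\mathrm{I}-$ and $\mathrm{IV}+$. In those six rows $M_1>-\min\{M_0,M_2\}$, which gives \eqref{crit}. In the rows $\mathrm{I}-$ and $\mathrm{IV}+$, the quartic $100(M_0M_2-M_1^2)$ equals, respectively,
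\begin{gather*}
\xi^2(675\xi^2+60\xi\eta+2\eta^2)+\eta^2(310\xi^2-100\xi\eta+17\eta^2),\\
5\xi^2(167\xi^2-180\xi\eta+49\eta^2)+5\eta^2(71\xi^2-60\xi\eta+13\eta^2).
\end{gather*}
The four forms in parentheses are positive definite, so \eqref{crit} holds in these rows too. This proves the estimate for $q$.

\medskip\noindent
\emph{The function $T$.} If $z=0$, then $T=c/2$. For $z>0$, put $\gamma=(\beta-1)/z$. By \eqref{ab},
\[
0\le\alpha\le\tfrac25,\qquad\alpha\le\beta-1,\qquad0<\gamma\le\tfrac45,\qquad\alpha+\gamma\ge\tfrac25 .
\]
Completing the square in \eqref{T} gives $T=\Phi z^2+\frac c2\big(1+z(\psi-\alpha)\big)^2$, where
\[
\Phi=s\psi-s(\alpha+\gamma)+c\big(\beta-\tfrac12\big)-\tfrac c2(\psi-\alpha)^2 .
\]
Since $|\psi-\alpha|\le2$, we have $c\le2c\big(1+z(\psi-\alpha)\big)^2+8z^2$. So it is enough to bound $\Phi$ from below by a positive constant.

If $\psi\le0$, we use $\frac12(\psi-\alpha)^2\le\psi^2+\alpha^2$ and $c\psi^2\le s\psi$. They give
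\[
\Phi\ge\tfrac25|s|+\big(\tfrac12-\tfrac4{25}\big)c\ge\tfrac13 .
\]

If $\psi\ge0$, we have
\[
s\psi-\tfrac c2\psi^2=\int_0^\psi\big(1+\tfrac{r^2}2\big)\sin r\,dr\ge\int_0^\psi(2-\cos r)\sin r\,dr=w+\tfrac{w^2}2 .
\]
Also $s\le\frac12+\frac34w$, because $\big(\frac12+\frac34w\big)^2-s^2=\big(\frac12-\frac54w\big)^2$. Finally, $\beta-1-\alpha^2/2\ge\frac45\alpha$, and $\psi c-s\ge-w$ by \eqref{elem}. Therefore
\[
\Phi\ge w+\tfrac{w^2}2+\tfrac c2-\tfrac45s+\alpha\big(\psi c-s+\tfrac45c\big)
\ge\frac{1-w+5w^2}{10}+\alpha\,\frac{4-9w}5 .
\]
The last expression is affine in $\alpha\in[0,\frac25]$. At the two endpoints it equals $(1-w+5w^2)/10$ and $(21-41w+25w^2)/50$, and both exceed $1/20$ for all $w$. This completes the proof of Lemma~\ref{positive}.
\end{proof}

\end{document}
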